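\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed,xcolor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{Theorem}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{theorem}}{\end{theorem}\end{mdframed}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}{\triangleleft}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rep}{\operatorname{Repair}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}~}

\title{Near-Optimal Worst-Case Recourse for Dynamic Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{recourse} of a dynamic matching algorithm is the number of edges that enter or leave its output after one update. Solomon and Solomon showed that a $(1+\eps)$-approximation requires recourse $\Omega(1/\eps)$. They also gave a black-box reduction with worst-case recourse $O(\psi/\eps)$, where $\psi$ is the aspect ratio of the weights, and asked for a polylogarithmic dependence on $\psi$. Combined with a later weight reduction, their result gives worst-case recourse $O(\eps^{-7})$.

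We show that a $(1+\eps)$-approximate maximum weight matching can be maintained in a fully dynamic general graph with worst-case recourse $O(\eps^{-1}\log\eps^{-1})$, for arbitrary weights. This is optimal up to the factor $\log\eps^{-1}$. The result is a deterministic black-box reduction that preserves worst-case update time up to small overheads.

For an arbitrary approximation guarantee $\beta$, we turn a $\beta$-approximation into a $\beta(1+\eps)$-approximation with worst-case recourse $2^{O(1/\eps)}$, again independently of $\psi$. For every fixed $\beta>1$, this exponential is necessary for reductions that run the black box on weight intervals and output only edges that it has supplied.
\end{abstract}

\section{Introduction}

A matching that is in use, say as a schedule, can be more expensive to change than to compute. When the graph evolves we therefore want two guarantees at once: the matching should stay close to optimal, and no single update should change much of it.

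In an unweighted graph these goals are compatible because one update changes the optimum by at most one. A large matching stays good for a long time, and it can be replaced gradually. With weights there is no common time scale. Deleting one heavy edge may expose a large matching of light edges, which must already be in place. Meanwhile, every change among the light edges can affect the best choice of heavier ones. This paper shows that all the weight scales can be handled together at nearly the cost of one.

\head{1.1~ Recourse in dynamic matching.}
The graph $G$ has $n$ vertices and is initially empty. Each update inserts or deletes one edge, and the weights lie in $[1,\psi]$. A \emph{$\beta$-MWM} is a matching whose weight is at least $1/\beta$ times the maximum. The \emph{worst-case recourse} of an algorithm is the largest symmetric difference between two of its consecutive outputs.

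Solomon and Solomon \cite{SS21} proved that any dynamic $\beta$-MWM algorithm can be converted into a $\beta(1+\eps)$-MWM algorithm with worst-case recourse $O(\psi/\eps)$. They proved that a $(1+\eps)$-approximation needs recourse $\Omega(1/\eps)$, even without weights and even in the amortized sense. They left open whether the dependence on $\psi$ can be made polylogarithmic.

Bernstein, Chen, Dudeja, Langley, Sidford and Tu \cite{BCD25} made two advances for $(1+\eps)$-MWM with $\psi\le\poly(n)$. The first is a transformation with \emph{amortized} recourse $\eps^{-1}\poly\log(\psi/\eps)$ \cite[Theorem 5.22]{BCD25}. The second reduces the aspect ratio to $\Theta(\eps^{-5})$ and multiplies the recourse, amortized or worst-case, by $O(1/\eps)$ \cite[Theorem 5.9]{BCD25}. Composing the second with \cite{SS21} gives worst-case recourse $O(\eps^{-7})$. Composing it with the first gives amortized recourse $\eps^{-2}\poly\log\eps^{-1}$. These are the best bounds independent of $\psi$ that we know of.

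\head{1.2~ Our contribution.}
Our main result improves both bounds and comes within a logarithmic factor of the unweighted lower bound.

\begin{Theorem}\label{main}
For every $0<\eps\le1/2$ there is $R=\Theta(\eps^{-1}\log\eps^{-1})$ with the following property. Let $\cA$ maintain a $(1+1/R)$-MWM with update time $T$ in graphs with weights in $[1,R]$. Then $\cA$ can be transformed into an algorithm that maintains a $(1+\eps)$-MWM in graphs with weights in $[1,\psi]$, with worst-case recourse
\[
O(\eps^{-1}\log\eps^{-1})
\]
and update time $O\bigl(T\log\eps^{-1}+\eps^{-2}\log^3\eps^{-1}\cdot\log(n\psi)\bigr)$. If $T$ is a worst-case bound, so is the new update time.
\end{Theorem}

Nothing is assumed about the recourse of $\cA$. The reduction is deterministic and runs copies of $\cA$ only on subgraphs of $G$ defined by weight intervals, so $T$ need only bound the update time on those subgraphs. We count arithmetic operations at unit cost and do not count the initialization of the copies on empty graphs.

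For example, take $\cA$ to be the bounded-weight algorithm of Gupta and Peng \cite{GP13}. For graphs with at most $m$ edges we obtain a deterministic $(1+\eps)$-MWM algorithm with worst-case update time $(\sqrt m+\log(n\psi))\poly(1/\eps)$ and worst-case recourse $O(\eps^{-1}\log\eps^{-1})$.

\head{1.2.1~ A general approximation guarantee.}
Theorem~\ref{main} needs an accurate black box. For an arbitrary one we can still remove $\psi$ from the recourse.

\begin{Theorem}\label{general}
Let $\beta\ge1$ and $0<\eps\le1/2$. Any algorithm that maintains a $\beta$-MWM with update time $T$ can be transformed into one that maintains a $\beta(1+\eps)$-MWM with worst-case recourse $2^{O(1/\eps)}$ and update time $O(T/\eps)+2^{O(1/\eps)}\log(n\psi)$. If $T$ is a worst-case bound, so is the new update time.
\end{Theorem}

For constant $\eps$ this answers the question of \cite{SS21} for every $\beta$, with constant recourse. The exponential cannot be avoided by reductions of the same kind. A \emph{window reduction} runs copies of the black box on the subgraphs defined by any fixed family of weight intervals, and outputs only edges that at some time belonged to the matching of a copy. Its running time is unrestricted. The reduction of \cite{SS21} and both of ours are window reductions.

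\begin{Theorem}\label{lower}
Fix $\beta>1$ and let $\eps$ be sufficiently small. Every window reduction from $\beta(1+\eps)$-MWM to $\beta$-MWM has worst-case recourse $2^{\Omega(1/\eps)}$, already for $\psi=2^{O(1/\eps)}$. In particular, no window reduction achieves recourse $\poly(\log\psi,1/\eps)$.
\end{Theorem}

\head{1.3~ Related work.}
Several of our static tools adapt known ones. The ordering in Lemma~\ref{interpolate} is the minimum-prefix rotation of \cite{SS21}. Repairing a matching only along the alternating paths that meet an update goes back to the low-recourse transformation of \cite{BCD25}. Chen \cite{Che26} introduced local marginals, the contributions of one weight class within a short window of classes, and used them for a lazy composition from light to heavy classes with amortized guarantees. Lemmas~\ref{repair} and~\ref{marginal} are variants of his exchange argument. Resolving conflicts in favor of heavier classes is standard \cite{ABGS12,CS14}, and the shifting in Section 3.3 follows \cite{GP13}.

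The new part is the dynamic algorithm of Section 3.2 and its analysis. Priority scheduling under a fixed budget per update was recently used, with a different analysis, for weighted set cover \cite{PS26}. Theorem~\ref{lower} is a dynamic relative of the lower bound in \cite{BCD25} on the width of the windows needed to compose constant-factor approximations.

\head{1.4~ Organization.}
Section~\ref{scheme} recalls the result of \cite{SS21} and outlines our approach. Section~\ref{proofs} proves Theorems~\ref{main} and~\ref{general}, and Section~\ref{optimality} proves Theorem~\ref{lower}. The appendices contain a standard lemma, the data structures, and open problems.

\section{The scheme of \cite{SS21}}\label{scheme}

\head{2.1~ One time scale.}
The scheme of \cite{SS21} periodically reads the matching of the black box and moves its own output towards it over many updates. One update can be worth $\psi$ edges, so the output must move at a speed proportional to $\psi$. We apply the scheme only where the aspect ratio depends on $\eps$ alone.

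\begin{theorem}[{\cite[Theorem 1.4]{SS21}}]\label{ss}
Let $\cA$ maintain a $\beta$-MWM with update time $T$ in graphs of aspect ratio at most $\psi$. For every $\eps>0$, one can explicitly maintain a $\beta(1+\eps)$-MWM with update time $T+O(\psi/\eps)$ and worst-case recourse $O(\psi/\eps)$. The time bound is worst-case if $T$ is.
\end{theorem}

As in \cite{SS21}, we assume that the matching of $\cA$ can be listed in time linear in its size.

\head{2.2~ Weight classes.}
We identify graphs with their edge sets and regard a reinserted edge as a new edge. Let $\mu(K)$ be the maximum weight of a matching in $K$. The \emph{class} of an edge $e$ is $\lfloor\log_2w(e)\rfloor$, and the classes range from $0$ to $\Lambda=\lfloor\log_2\psi\rfloor$. For a set $I$ of integers, $K_I$ consists of the edges of $K$ with class in $I$. We use $K_i$, $K_{\le i}$ and $K_{>i}$ in the same sense. Put $\theta_i=2^{i+1}$, so that an edge has class at most $i$ exactly when its weight is below $\theta_i$.

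Let $n_c$ be the maximum cardinality of a matching in $G_c$. The following lemma is a standard charging argument \cite{CS14}, repeated in Appendix~\ref{app:sum}.

\begin{lemma}\label{sum}
$\sum_c2^cn_c\le3\mu(G)$.
\end{lemma}

\head{2.3~ Many time scales.}
We keep one \emph{level} for each class. Level $i$ has chosen its edges of class at most $i$. It also holds a tentative matching of heavier edges, which shows that these choices extend to a good solution. Each level periodically takes over the choices of the level below it and moves towards them gradually. After an edge has passed through $h\approx\log\eps^{-1}$ levels, it is too light to matter to the remaining ones and is sent to the output.

An update disturbs only $h+1$ levels directly. We record the resulting loss of weight as a \emph{debt}. A level refreshes itself when its debt, or the number of changes waiting for it, becomes large, and it then hands the debt to the next level. The highest level with work to do always goes first. Two accounts make up the analysis: the debts bound the loss in weight, and a system of coins bounds the amount of work.

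\section{Proofs of Theorems \ref{main} and \ref{general}}\label{proofs}

\head{3.1~ Two transformations in static graphs.}
For matchings $L$ and $U$, let $L\ov U$ be the matching that consists of $U$ and the edges of $L$ not adjacent to $U$.

The first transformation improves a matching $U$ using another matching $N$. The \emph{gain} of a component $C$ of $U\oplus N$ is $g(C)=w(C\cap N)-w(C\cap U)$. Let $\rep_\theta(U,N)$ be obtained from $U$ by swapping every component whose gain exceeds $2\theta$.

\begin{lemma}\label{repair}
Let $U\subseteq U^0\subseteq K$, where $U^0$ is a matching, and let $N$ be any matching. Let $L$ be a matching whose edges have weight at most $\theta$ and lie outside $U^0\cup N$. Then $U'=\rep_\theta(U,N)$ satisfies
\[
w(L\ov U')-w(N)\ \ge\ w(L\ov U^0)-\mu(K)-4\theta\bigl(|N\setminus K|+|U^0\setminus U|\bigr).
\]
\end{lemma}
\begin{proof}
Call a component of $U\oplus N$ \emph{dirty} if it contains an edge of $N\setminus K$ or an endpoint of an edge of $U^0\setminus U$. There are at most $|N\setminus K|+2|U^0\setminus U|$ dirty components. Start from $N$, swap the dirty components, and add $U^0\setminus U$. The result is a matching in $K$, so
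\[
\sum_{C\text{ dirty}}g(C)\ \ge\ w(N)+w(U^0\setminus U)-\mu(K).
\]
Swapping a component of $U\oplus N$ in $U$ covers at most two new vertices, and so blocks at most two more edges of $L$. Hence
\[
w(L\ov U')\ \ge\ w(L\ov U^0)-w(U^0\setminus U)+\sum_C\max\{0,g(C)-2\theta\}.
\]
The last sum is at least $\sum_{C\text{ dirty}}(g(C)-2\theta)$, and the lemma follows.
\end{proof}

From now on fix an integer $h\ge20$ and put $R=2^h$. The \emph{local marginal} of class $i$ is
\[
m_i=\mu(G_{[i,i+h)})-\mu(G_{(i,i+h)}).
\]

\begin{lemma}\label{marginal}
An update changes $m_i$ by at most $\theta_i$ if its class is $i$, by at most $4\theta_i$ if its class is in $(i,i+h)$, and not at all otherwise. Moreover, $\sum_im_i\ge(1-48/R)\mu(G)$.
\end{lemma}
\begin{proof}
Let $K,K'$ be sets of edges of class greater than $i$. Let $q$ be the sum of the maximum matching cardinalities of $K\setminus K'$ and $K'\setminus K$. Apply Lemma~\ref{repair} with $L\cup U^0$ optimal in $G_i\cup K$, with $U=U^0\cap K'$, and with $N$ optimal in $K'$. This gives
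\[
\mu(G_i\cup K')-\mu(K')\ \ge\ \mu(G_i\cup K)-\mu(K)-4\theta_iq.
\]
The case $q=1$, used in both directions, gives the bound $4\theta_i$. The other two cases of an update are immediate. Taking $K=G_{>i}$ and $K'=G_{(i,i+h)}$ gives
\[
m_i\ \ge\ \mu(G_{\ge i})-\mu(G_{>i})-4\theta_i\sum_{c\ge i+h}n_c.
\]
Summing over $i$ yields $\sum_im_i\ge\mu(G)-(16/R)\sum_c2^cn_c$. Now apply Lemma~\ref{sum}.
\end{proof}

The second transformation moves gradually between two matchings. Only changes to light edges are restricted.

\begin{lemma}\label{interpolate}
Let $Y,Z$ be matchings, and call an edge \emph{light} if its weight is below $\theta$ and \emph{heavy} otherwise. There is a sequence of matchings from $Y$ to $Z$, each of weight at least $\min\{w(Y),w(Z)\}-4\theta$, in which every step changes at most three light edges. Each edge of $Y\oplus Z$ changes once and no other edge changes. Given the components of $Y\oplus Z$, the changes can be listed in linear time.
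\end{lemma}
\begin{proof}
Divide each component of $Y\oplus Z$ into \emph{blocks}, where a block is a single light edge or a maximal run of heavy edges. List the components one after another, each with its blocks in their natural order. Give block $B$ the value $w(B\cap Z)-w(B\cap Y)$. Rotate the list so that it starts just after a prefix of minimum value, possibly the empty prefix. Every prefix of the rotated list then has value at least $\min\{0,w(Z)-w(Y)\}$.

Let $A$ be the union of the blocks in such a prefix. The set $(Y\setminus A)\cup(Z\cap A)$ has weight at least $\min\{w(Y),w(Z)\}$. It may contain adjacent edges $y\in Y\setminus A$ and $z\in Z\cap A$, but it contains at most four such pairs. Indeed, $A$ is a cyclic interval of the original list. It has two ends, and it splits at most two cycles, each of which has one further adjacency between its first and last blocks.

In each such pair the edges lie in different blocks, so one of them is light. Drop $z$ if it is light, and otherwise drop $y$. This gives a matching and loses at most $4\theta$. As $A$ grows, edges of $Z$ only appear and edges of $Y$ only disappear. Adding a block affects only that block and its at most two neighboring edges, so it changes at most three light edges.
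\end{proof}

\head{3.2~ The fully dynamic setting.}
We maintain a matching of weight $(1-O(h/R))\mu(G)$ with recourse $O(R)$ and update time $O(hT+hR^2\log(n\psi))$. Theorem~\ref{main} follows by taking the least $h\ge20$ for which $h/2^h$ is below a sufficiently small constant times $\eps$.

\head{3.2.1~ The algorithm.}
The levels are the integers $i$ with $-h\le i\le\Lambda+h-1$. The \emph{window} of level $i$ is $W_i=(i,i+h]$. We run a copy of $\cA$ on each $G_{W_i}$ and on each $G_c$, after rescaling the weights. To each copy we apply Theorem~\ref{ss} with accuracy $1/R$. This gives explicit matchings $N_i\subseteq G_{W_i}$ with
\[
w(N_i)\ge(1-2/R)\,\mu(G_{W_i}).
\]
The copy on $G_c$ holds between $n_c/3$ and $n_c$ edges. Put
\[
a_i=\sum_{c=i}^{i+h}n_c,\qquad A_i=\sum_{j\ge i}a_j .
\]
Three times the total number of edges held by the copies on $G_i,\dots,G_{i+h}$ is an integer $\nu_i$ with $a_i\le\nu_i\le3a_i$. Lemma~\ref{sum} and two geometric sums give
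\begin{equation}\label{eq:A}
\sum_i\theta_iA_i\ \le\ 2\sum_i\theta_ia_i\ \le\ 8\sum_c2^cn_c\ \le\ 24\mu(G).
\end{equation}

\emph{States and output.}
Level $i$ publishes a \emph{state} $(L_i,U_i)$ of two matchings, initially empty. The edges of $L_i$ have classes in $(i-h,i]$, and those of $U_i$ have classes in $W_i$. We regard level $-h-1$ as permanently empty. An edge that is deleted from $G$ is removed at once from all states, including those planned for the future.

Let $F_c$ be the set of class-$c$ edges of $L_{c+h-1}$, and let $F=\bigcup_cF_c$. The output $M$ consists of the edges of $F$ that are not adjacent to an edge of $F$ of higher class. Each $F_c$ is a matching, so $M$ is a matching. One change to $F$ causes at most three changes to $M$.

\emph{Flips and tokens.}
A \emph{flip} of level $i$ is an insertion into $L_i$ or a removal from it, other than a removal forced by a deletion from $G$. A flip of class $i-h+1$ changes $F$ and is called an \emph{exit flip}. Every other flip of level $i$ is recorded in the \emph{inbox} of level $i+1$.

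Levels also hold \emph{tokens}, possibly in fractional amounts. A token at level $i$ represents a \emph{debt} of $\theta_i/R$. Tokens arrive in three ways:
\begin{itemize}
\item An update of class $c$ gives $32R$ tokens to each of the levels $c-h,\dots,c$.
\item An exit flip of level $i$ gives one token to level $i+1$.
\item Level $i$ may \emph{forward} a token, which becomes half a token at level $i+1$. This preserves the debt.
\end{itemize}
Tokens sent beyond the last level are discarded.

The \emph{load} $\ell_i$ is the number of flips in the inbox of level $i$ plus the number of tokens waiting there. Let $\gamma=2^{10}$. Level $i$ is \emph{active} if it is in the middle of a job, or if $\ell_i>0$ and $\ell_i\ge\gamma h\nu_i$. In the second case it starts a job when it is next scheduled.

\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]
{\bf A job of level $i$.}
\begin{enumerate}
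\item Take over the $f$ flips in the inbox and the $d$ waiting tokens. The load of the job is $\ell=f+d$. Take a snapshot of $N_i$ and of the states of levels $i-1$ and $i$. Steps 2--4 use this snapshot.
\item \emph{Source.} Put $U'=\rep_{\theta_i}(U_i,N_i)$ and $Y=L_i\ov U'$.
\item \emph{Target.} Put $I=(L_{i-1})_{>i-h}$, $C=(U_{i-1})_i$ and $U^+=\rep_{\theta_i}((U_{i-1})_{>i},N_i)$. Let $Z=(I\ov C)\ov U^+$.
\item \emph{Plan} the following sequence of states. Replace $U_i$ by $U'$. Remove the edges of $L_i\setminus Y$ from $L_i$, one at a time. Then move from $Y$ to $Z$ by Lemma~\ref{interpolate} with $\theta=\theta_i$, where a matching $X$ stands for the state $(X_{\le i},X_{>i})$. Let $p$ be the number of planned flips. If $p>R$, add $4R$ tokens to the job.
\item Carry out the plan in \emph{batches}, publishing the state at the end of each batch. A batch ends when it has more than $R$ flips or the plan is complete.
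\item Forward the tokens of the job, at most $R$ at a time.
\end{enumerate}
\end{mdframed}

A batch has at most $R+3$ flips. If $p\le R$, only the final state $Z$ is published. The next lemma says that a job mostly repeats flips that it received.

\begin{lemma}\label{plan}
All but at most $13\ell/(\gamma h)$ of the planned flips can be paired with distinct flips taken from the inbox, so that paired flips concern the same edge.
\end{lemma}
\begin{proof}
Let $u$ be the number of updates with class in $[i,i+h]$ since the previous job of level $i$ started. Each gave the level $32R\ge\gamma h$ tokens. Hence both $u$ and $a_i$ are at most $\ell/(\gamma h)$.

We have $|L_i\setminus Y|\le2|U'|\le2a_i$, and so $p\le4a_i+|L_i\oplus Z_{\le i}|$. Also
\[
|Z_{\le i}\oplus I|\le3|C|+2|U^+|\le3a_i.
\]
The corresponding difference in the previous job had size at most $3(a_i+u)$. Now $L_i$ consists of the surviving light edges of the previous target. So an edge of $L_i\oplus Z_{\le i}$ that lies in neither difference has been flipped by level $i-1$ between the two snapshots, and that flip is in the inbox. This leaves at most $10a_i+3u$ planned flips unpaired.
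\end{proof}

\emph{Scheduling.}
A job with $\ell\ge1$ is divided into at most $C_0\ell$ \emph{actions}, for an absolute constant $C_0$. An action takes $O(R\log n)$ time. It does part of the computation, publishes one batch, or forwards at most $R$ tokens (see Appendix~\ref{app:time}). Its \emph{cost} is $1/(16C_0h)$ plus the number of its exit flips.

A job with $\ell<1$ has $f=a_i=u=0$, so it changes no edge and only forwards its tokens. Such a job can arise only when level $i-1$ forwards tokens, because every other event that raises $\ell_i$ or changes $\nu_i$ adds at least $1$ to $\ell_i$. We run it immediately and at no cost, as part of the action that caused it.

Call level $i$ \emph{small} if $\sum_{j\ge i}\nu_j\le R/h$. After an update we first update the copies of $\cA$ and hand out the tokens. We then repeatedly perform the next action of the \emph{highest} active level. We stop when no level is active, or when both of the following hold:
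\begin{itemize}
\item the actions since the update have cost at least $64R$ in total;
\item the highest active level is not small.
\end{itemize}
An update together with these actions is a \emph{step}. Updates and actions are both called \emph{events}.

\head{3.2.2~ The recourse bound.}
We pay for actions with coins. A token carries $1/(4h)$ coins. A flip of class $c$ in the inbox of level $i$ carries $1+(c-i+h)/h\le2$ coins. An update thus brings in $(h+1)\cdot32R/(4h)\le16R$ coins.

\begin{lemma}\label{coins}
The coins that a job takes over pay for its actions and for the coins on all flips and tokens that it sends to the next level.
\end{lemma}
\begin{proof}
For $\ell<1$ this is clear. Otherwise give each planned flip of class $c$ the amount $1+(c-i+h-1)/h\le2$. For an exit flip this is its cost of $1$. For any other flip it is the amount needed in the next inbox.

Let $o\le13\ell/(\gamma h)$ be the number of unpaired flips in Lemma~\ref{plan}, so that $p\le f+o$. After the paired flips are funded, each flip from the inbox leaves at least $1/h$ coins. The next level receives at most $(d+4p)/2$ forwarded tokens and at most $p$ tokens from exit flips. The remaining amount is therefore at least
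\[
\frac fh+\frac d{4h}-2o-\frac{d/2+3(f+o)}{4h}\ \ge\ \frac{\ell}{8h}-3o\ \ge\ \frac\ell{16h}.
\]
This pays $1/(16C_0h)$ for each of at most $C_0\ell$ actions.
\end{proof}

Coins left over at the end of a job are discarded. Coins never move to a lower level, and one action passes at most $4R$ coins upward.

Let $P_i$ be the number of coins held by the levels $j\ge i$. Let the \emph{backlog} $b_i$ be $\ell_i$ plus the load of the current job of level $i$, if there is one, including its added tokens.

\begin{lemma}\label{backlog}
Between any two events, $P_i=O(hA_i+R)$. At the end of every step, $b_i=O(hA_i)$.
\end{lemma}
\begin{proof}
An inactive level $j$ has $b_j=\ell_j\le3\gamma ha_j$. So if no level $j\ge i$ is active, then $P_i\le6\gamma hA_i$ and both claims hold.

Otherwise consider the last moment at which no level $j\ge i$ was active. The first event after that moment added at most $16R$ coins to $P_i$. Let $k$ be the number of updates after this first event. No level below $i$ has acted after it. Between any two consecutive ones of the $k$ updates, the levels $j\ge i$ have therefore spent at least $64R$ coins. An update changes $A_i$ by at most $h+1$, and $6\gamma h(h+1)\le16R$ because $h\ge20$. In terms of the present value of $A_i$, we get
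\begin{align*}
0\ \le\ P_i&\le6\gamma h\bigl(A_i+(h+1)(k+1)\bigr)+16R(k+1)-64R(k-1)\\
&\le6\gamma hA_i+96R-32Rk.
\end{align*}
Thus both $P_i$ and $Rk$ are $O(hA_i+R)$.

It remains to bound $b_i$ when level $i$ is active. When it was last inactive, its load was at most $3\gamma h(a_i+k+1)$. The next event added at most $32R$. Since then it has received only the tokens of at most $k$ updates, and its current job has added at most $4R$ more. Hence $b_i=O(hA_i+R)$. At the end of a step the highest active level is not small, so $3A_i>R/h$. This gives $b_i=O(hA_i)$.
\end{proof}

\begin{lemma}\label{recourse}
The actions of one step have total cost $O(R)$. Consequently, the worst-case recourse is $O(R)$.
\end{lemma}
\begin{proof}
The actions that begin before the total cost reaches $64R$ cost at most $65R+4$ together. All later actions of the step belong to small levels. If $i$ is the lowest small level, they are paid for from $P_i$, which is $O(hA_i+R)=O(R)$ by Lemma~\ref{backlog}. Finally, $F$ changes only by exit flips, each of cost $1$, and by the loss of the deleted edge.
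\end{proof}

\head{3.2.3~ The approximation guarantee.}
Define
\[
\eta_i=\frac2R\,\mu(G_{W_i})+4\theta_in_{i+h},\qquad \Phi_i=\sum_{j\le i}(m_j-2\eta_j).
\]
An update changes $\eta_i$ only if its class is in $W_i$, and then by at most $6\theta_i$. By Lemmas~\ref{sum} and~\ref{marginal}, the last level $z=\Lambda+h-1$ satisfies
\begin{equation}\label{eq:Phi}
\Phi_z\ge(1-O(h/R))\,\mu(G).
\end{equation}

Let $S$ be a state planned by a job of level $i$ that started at time $\tau$. We treat the initial empty state as the final state of a job at time $0$. Let $K$ be the graph $G_{W_i}$ at time $\tau$, and let $u$ be the number of updates with class in $W_i$ since $\tau$. Let $L$ be the light matching of $S$, without the edges deleted since $\tau$. Let $U^0\subseteq K$ be its heavy matching as planned, \emph{including} the edges deleted since $\tau$. The present \emph{value} of $S$ is
\[
\val(S)=w(F_{\le i-h})+w(L\ov U^0)-\mu(K)-16\theta_iu .
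\]
Subtracting $\mu(K)$ makes the value nearly insensitive to heavy updates. The last term reserves the weight needed to repair the state after them.

\begin{lemma}\label{start}
When a job of level $i$ starts, let $S_{i-1}$ and $S_i$ be the published states of levels $i-1$ and $i$. At that time,
\[
\val(Y)\ge\val(S_i)-\eta_i\qquad\text{and}\qquad\val(Z)\ge\val(S_{i-1})+m_i-\eta_i .
\]
\end{lemma}
\begin{proof}
Let $K,U^0,u$ belong to $S_i$. Then $|N_i\setminus K|+|U^0\setminus U_i|\le u$, and Lemma~\ref{repair} gives
\[
w(Y)-\mu(G_{W_i})\ \ge\ w(L_i\ov U^0)-\mu(K)-4\theta_iu-\tfrac2R\mu(G_{W_i}).
\]
This implies the first inequality.

Now let $K,U^0,u$ belong to $S_{i-1}$. Write $u=u_1+u_2$, where $u_1$ counts the updates of class $i$ and $u_2$ those with class in $(i,i+h)$. Every edge of $L_{i-1}\ov U^0$ lies in $F_{i-h}$, or lies in $(I\ov C)\ov U^0_{>i}$, or is a deleted edge of class $i$. Therefore
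\[
w(F_{i-h})+w\bigl((I\ov C)\ov U^0_{>i}\bigr)\ \ge\ w(L_{i-1}\ov U^0)-\theta_iu_1.
\]
An edge of $N_i\setminus K_{>i}$ has class $i+h$ or was inserted by one of the $u_2$ updates. An edge of $U^0_{>i}\setminus U_{i-1}$ was deleted by one of them. So Lemma~\ref{repair} gives
\[
w(Z)-\mu(G_{W_i})\ \ge\ w\bigl((I\ov C)\ov U^0_{>i}\bigr)-\mu(K_{>i})-4\theta_iu_2-\eta_i.
\]
Finally, $\mu(K)-\mu(K_{>i})$ is the value that $m_i$ had when $K$ was recorded. By Lemma~\ref{marginal},
\[
\mu(K)-\mu(K_{>i})\ \ge\ m_i-\theta_iu_1-4\theta_iu_2.
\]
Add these three inequalities. The terms in $u_1$ and $u_2$ total at most $8\theta_iu=16\theta_{i-1}u$, which is the amount reserved in $\val(S_{i-1})$.
\end{proof}

Let $D_i$ be the total debt held by the levels $j\le i$, whether waiting or inside jobs.

\begin{lemma}\label{invariant}
The published state $S_i$ of level $i$ always satisfies $\val(S_i)\ge\Phi_i-D_i$.
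\end{lemma}
\begin{proof}
We use induction on $i$. For the empty level $-h-1$ both sides are zero.

For a state $S$ planned by a job of level $i$, let $D(S)$ be $D_{i-1}$ plus the debt that has reached level $i$ since that job started. We claim that neither
\begin{equation}\label{eq:slack}
\val(S)-\Phi_i+D(S)\qquad\text{nor}\qquad\val(S)-\Phi_i-\eta_i+D(S)
\end{equation}
ever decreases. There are three kinds of change to check.
\begin{itemize}
\item An update of class $c>i+h$ affects neither quantity. An update of class $c\le i+h$ changes $m_j$ and $\eta_j$ only for $c-h\le j\le c$. For each such $j\le i$, it changes $m_j-2\eta_j$ and $m_j-\eta_j$ by at most $16\theta_j$, and it adds $32\theta_j$ to $D(S)$. It lowers $\val(S)$ by at most $16\theta_{\min\{i,c\}}$, which the remaining debt covers.
\item An exit flip of level $j<i$ changes $w(F_{\le i-h})$ by less than $\theta_{j-h+1}=\theta_{j+1}/R$. It adds $\theta_{j+1}/R$ to $D(S)$. Exit flips of the other levels do not affect $F_{\le i-h}$.
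\item Forwarding tokens, or adding tokens to a job, does not decrease $D(S)$.
\end{itemize}
This proves the claim.

When a job starts, Lemma~\ref{start} and the induction hypothesis give
\[
\val(Z)\ \ge\ \Phi_{i-1}-D_{i-1}+m_i-\eta_i\ =\ \Phi_i+\eta_i-D_{i-1}.
\]
By the claim, the final state of every job satisfies $\val(Z)\ge\Phi_i+\eta_i-D(Z)$ from then on. So does the initial state. As long as $Z$ is the published state, $D(Z)\le D_i$, because the next job forwards no token before publishing its own final state. This proves the lemma for final states.

Now consider a state $S$ that is published before the final state of its job. Then $p>R$, and the job holds $d+4R$ tokens for as long as $S$ is published. When the job started, the previous final state had value at least $\Phi_i+\eta_i-D_{i-1}-d\theta_i/R$. By Lemma~\ref{start}, both $\val(Y)$ and $\val(Z)$ were then at least $\Phi_i-D_{i-1}-d\theta_i/R$. Removing edges of $L_i\setminus Y$ does not change $L_i\ov U'$, and the interpolation loses at most $4\theta_i$. So at the start of the job,
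\[
\val(S)-\Phi_i+D(S)\ \ge\ -(d+4R)\,\theta_i/R .
\]
By the claim this remains true. While $S$ is published, $D_i=D(S)+(d+4R)\theta_i/R$, and the lemma follows.
\end{proof}

\begin{lemma}
At the end of every step, $w(M)\ge(1-O(h/R))\mu(G)$.
\end{lemma}
\begin{proof}
The window of the last level $z$ contains no edges, and $L_z=F_\Lambda$. Hence $\val(S_z)=w(F)$. By Lemma~\ref{backlog} and \eqref{eq:A},
\[
D_z\le\sum_i\theta_ib_i/R=O(h/R)\,\mu(G).
\]
Lemma~\ref{invariant} and \eqref{eq:Phi} now give $w(F)\ge(1-O(h/R))\mu(G)$.

It remains to bound $w(F\setminus M)$. Let $e\in F_c$ be adjacent to $e'\in F_{c'}$, where $c'>c$. The matching $L_{c+h-1}$ contains $e$ and so does not contain $e'$, whereas $L_{c'+h-1}$ contains $e'$. Hence $e'\in L_j\setminus L_{j-1}$ for some $j\ge c+h$. The edges of $F_{\le j-h}$ adjacent to any one edge weigh at most $4\theta_j/R$ in total, since there are at most two in each class.

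We next show that $|L_j\setminus L_{j-1}|\le n_j+b_j$. At most $n_j$ edges of $L_j$ have class $j$. Every other edge of $L_j$ lies in the target of the last completed job or of the current job of level $j$, so it was in $L_{j-1}$ when that job started. If it has since left $L_{j-1}$, the flip that removed it is counted in $b_j$. Altogether,
\[
w(F\setminus M)\ \le\ \sum_j\frac{4\theta_j}R\,(n_j+b_j)\ =\ O(h/R)\,\mu(G).\qedhere
\]
\end{proof}

\head{3.2.4~ The update time.}
An update reaches $h+1$ copies of $\cA$. Each takes time $T+O(R^2)$ and reports $O(R^2)$ changes, which we store in $O(\log n)$ time each. By Lemma~\ref{recourse} a step has $O(hR)$ actions. An action takes $O(R\log n+\log\psi)$ time, including a scan of the levels for scheduling and the jobs of load below $1$. The total is $O(hT+hR^2\log(n\psi))$, and everything except possibly $T$ is a worst-case bound. This proves Theorem~\ref{main}.

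\head{3.3~ A general approximation guarantee.}
We now prove Theorem~\ref{general}. Let $\Delta=\lceil1/\eps\rceil$ and $\beta'=\beta(1+\eps)$. For every integer $j$, use the given algorithm and Theorem~\ref{ss} to maintain a $\beta'$-MWM $N^{(j)}$ of $G_{[j,j+\Delta)}$. Let $H=\bigcup_jN^{(j)}$. An update reaches $\Delta$ copies, so it causes $2^{O(1/\eps)}$ changes to $H$.

\begin{lemma}
$\mu(G)\le\beta'(1+24/\Delta)\,\mu(H)$.
\end{lemma}
\begin{proof}
Fix a residue $s$ modulo $\Delta$. The windows with $j\equiv s$ partition $G$, so their matchings have total weight at least $\mu(G)/\beta'$. Remove every edge that is adjacent to an edge from a heavier one of these matchings. What remains is a matching in $H$.

An edge of $N^{(j)}$ removes weight at most $2(2^j+2^{j-\Delta}+\cdots)\le2^{j+2}$. Let $n_c(H)$ be the maximum cardinality of a matching in $H_c$. The weight removed, summed over all $\Delta$ residues, is at most
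\[
\sum_j2^{j+2}\sum_{c=j}^{j+\Delta-1}n_c(H)\ \le\ 8\sum_c2^cn_c(H)\ \le\ 24\mu(H)
\]
by Lemma~\ref{sum}. Some residue therefore loses at most $24\mu(H)/\Delta$.
\end{proof}

We apply Theorem~\ref{main} to the dynamic graph $H$, processing the deletions of each step before its insertions. It needs a black box only for subgraphs of $H$ that span at most $h$ classes. These have maximum degree at most $\Delta+h$, so the following instance of the lazy scheme of \cite{GP13} suffices.

If such a graph has $m$ edges and weights in $[1,R]$, its optimum is at least $m/(2(\Delta+h))$. One update changes the optimum, and the weight of a fixed matching, by at most $R$. Hence a $(1+1/(4R))$-MWM remains a $(1+1/R)$-MWM for $\Omega(m/((\Delta+h)R^2))$ updates. Such a matching can be computed deterministically in $O(mR\log R)$ time \cite[Theorem 3.12]{DP14}. We compute the next one from a snapshot while the current one is in use, or recompute after every update when $m=O((\Delta+h)R^2)$. The worst-case update time is $\poly(1/\eps)\log n$.

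The output is a $(1+\eps)$-MWM of $H$ and hence a $\beta(1+O(\eps))$-MWM of $G$. The recourse is $2^{O(1/\eps)}\cdot O(R)=2^{O(1/\eps)}$, and the update time is as claimed. Rescaling $\eps$ proves Theorem~\ref{general}.

\section{Optimality of the Recourse Bound}\label{optimality}

The $\Omega(1/\eps)$ lower bound of \cite{SS21} holds for all algorithms, so Theorem~\ref{main} is optimal up to the factor $\log\eps^{-1}$. Here we prove Theorem~\ref{lower}. We construct a graph in which the black box can hide many light edges, in every weight interval at once, until a constant number of deletions make them necessary.

Put
\[
k=\Bigl\lfloor\frac{\beta-1}{8\beta\eps}\Bigr\rfloor,\qquad y=\frac{\beta-1}{2k},\qquad q=\Bigl\lceil\frac{32}{\beta-1}\Bigr\rceil,\qquad Q=q\,2^{k-1}.
\]
For small $\eps$ we have $4\beta\eps\le y\le1$. For each $j=0,\dots,k-1$, the graph has the following pairwise disjoint edges of weight $2^j$:
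\begin{itemize}
\item $Q/2^j$ \emph{primary} edges;
\item $\lfloor(\beta-1)Q/2^j\rfloor$ \emph{secret} edges;
\item $\lfloor yQ/2^j\rfloor$ \emph{late} edges.
\end{itemize}
Edges for different values of $j$ are disjoint too. To each primary edge of weight $2^j>1$ we attach a \emph{pendant} edge of weight $2^{j-1}$. We also add $q$ isolated \emph{spare} edges of weight $2^{k-1}$. The primary, pendant and spare edges are called \emph{visible}. The update sequence inserts the visible edges, then inserts the others, and finally deletes the spare edges.

The black box returns an optimal matching of the visible edges if that is a $\beta$-MWM. Otherwise it returns an optimal matching of the non-secret edges if that is a $\beta$-MWM. Otherwise it returns an optimal matching. This is a correct $\beta$-MWM algorithm on every input.

Consider a weight interval that contains $r\ge1$ of the $k$ weights. Once the visible edges are inserted, and until the deletions begin, their optimum in this interval is at least $(r+1/2)Q$. The primary edges contribute $rQ$. The rest comes from the spare edges if the interval contains the top weight, and otherwise from the pendant edges whose primary edges are just too heavy for the interval. The secret and late edges in the interval weigh at most
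\[
r(\beta-1+y)Q\le(\beta-1)(r+1/2)Q.
\]
So no copy reports a secret or late edge before the deletions. No copy ever reports a secret edge, since these weigh at most $\beta-1$ times the primary edges in every interval.

Suppose that the reduction has worst-case recourse $\rho\ge1$, and let $t=\lceil\log_2(\rho/y)\rceil$. After the $q$ deletions its output has no secret edge and at most $q\rho$ late edges. Those in the $t$ heaviest classes weigh at most $tyQ$, and the others weigh at most $q\rho\,2^{k-1-t}\le yQ$. The output therefore weighs at most $(k+(t+1)y)Q$. The optimum is at least
\[
k(\beta+y)Q-2^{k+1}\ \ge\ k(\beta+3y/4)Q .
\]
The approximation guarantee requires
\[
k(\beta+3y/4)\le\beta(1+\eps)\bigl(k+(t+1)y\bigr).
\]
Since $\beta\eps\le y/4$, this gives $t+1\ge k/(4\beta)$. Hence $\rho\ge y\,2^{k/(4\beta)-2}=2^{\Omega(1/\eps)}$. The aspect ratio is $2^{k-1}=2^{O(1/\eps)}$, which proves Theorem~\ref{lower}.

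\begin{thebibliography}{9}\small
\bibitem{ABGS12} A.~Anand, S.~Baswana, M.~Gupta, and S.~Sen. Maintaining approximate maximum weighted matching in fully dynamic graphs. In \emph{Proc.\ FSTTCS}, 2012. arXiv:1207.3976.
\bibitem{BCD25} A.~Bernstein, J.~Chen, A.~Dudeja, Z.~Langley, A.~Sidford, and T.-W.~Tu. Matching composition and efficient weight reduction in dynamic matching. In \emph{Proc.\ SODA}, pages 2991--3028, 2025. arXiv:2410.18936.
\bibitem{Che26} J.~Chen. The power of local marginals: An $O(\eps^{-1})$-aspect-ratio reduction for dynamic weighted matching. arXiv:2608.27805, 2026.
\bibitem{CS14} M.~Crouch and D.~M.~Stubbs. Improved streaming algorithms for weighted matching, via unweighted matching. In \emph{Proc.\ APPROX/RANDOM}, 2014.
\bibitem{DP14} R.~Duan and S.~Pettie. Linear-time approximation for maximum weight matching. \emph{J.\ ACM}, 61(1), 2014.
\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\eps)$-approximate matchings. In \emph{Proc.\ FOCS}, pages 548--557, 2013.
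\bibitem{PS26} K.~Paul and S.~Solomon. Weighted set cover with constant worst-case recourse: From exponential to best-known update time. arXiv:2612.12840, 2026.
\bibitem{ST86} N.~Sarnak and R.~E.~Tarjan. Planar point location using persistent search trees. \emph{Commun.\ ACM}, 29(7):669--679, 1986.
\bibitem{SS21} N.~Solomon and S.~Solomon. A generalized matching reconfiguration problem. In \emph{Proc.\ ITCS}, pages 57:1--57:20, 2021. arXiv:1803.05825.
\end{thebibliography}

\appendix
\bigskip
\centerline{\LARGE\bf Appendix}

\section{Proof of Lemma \ref{sum}}\label{app:sum}
Take a maximum cardinality matching in each class and merge them greedily, from the heaviest class to the lightest. A kept edge of class $c$ blocks at most two edges in each lighter class. Count an edge of class $c'$ as $2^{c'}$. The kept edge and the edges that it blocks then count at most $2^c+2\sum_{c'<c}2^{c'}\le3\cdot2^c$, which is at most three times its weight. The kept edges form a matching, and the lemma follows.

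\section{Further details on the implementation}\label{app:time}
We store each $N_i$, $L_i$ and $U_i$ in a balanced search tree indexed by vertices and made persistent by path copying \cite{ST86}. A lookup or a change takes $O(\log n)$ worst-case time. A snapshot takes $O(1)$ time and is unaffected by later changes. Each vertex also keeps its edges of $F$ in a search tree ordered by class, so one change to $F$ updates $M$ in $O(\log n)$ time.

Consider a job of level $i$ with load $\ell\ge1$. The matchings $N_i$, $U_{i-1}$ and $U_i$ have at most $a_i\le\ell$ edges each, so we can list them and compute $U'$, $C$ and $U^+$. The light matchings may be much larger and are never listed. Instead, we find $L_i\setminus Y$ and $Z_{\le i}\oplus I$ by looking up the endpoints of $U'$, $C$ and $U^+$, and we keep the latter list for the next job.

By the proof of Lemma~\ref{plan}, every light edge of $Y\oplus Z$ occurs in one of these two lists, in the list kept by the previous job, or in the inbox. These lists have total length $O(\ell)$. Thus the plan is computed with $O(\ell)$ tree operations, and it changes $O(\ell)$ edges.

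The changes of a batch are applied, one per action, to a private draft of the state. An edge deleted from $G$ is removed from both the published state and the draft, at the at most $2h$ levels that can hold it. Planned changes to deleted edges are skipped. Publishing a batch switches a pointer and reports at most $R+3$ flips, which takes $O(R\log n)$ time. There are $O(\ell)$ batches and $O(\ell)$ forwarding actions, so the job has $O(\ell)$ actions in all.

\section{Discussion and Open Problems}
The natural conjecture is that the worst-case recourse of $(1+\eps)$-MWM is $\Theta(1/\eps)$, as in unweighted graphs. We have neither proved nor refuted it. The factor $\log\eps^{-1}$ enters our proof twice: an update charges $h+1$ levels, and a flip passes through up to $h$ levels. Removing it seems to require showing that an update sequence cannot force long alternating paths at many weight scales at once.

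Our results concern edge updates, whereas \cite{SS21} also allows vertex updates. A vertex update can involve edges of every class, and our accounting does not cover it. Finally, Theorem~\ref{lower} applies only to window reductions. It remains open whether a reduction that uses the black box in other ways can achieve recourse $\poly(1/\eps)$ for every $\beta$ with a comparable update time.

\end{document}
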